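\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\newcommand{\LL}{\Lambda_c\bar{\Lambda}_c}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf\Large Discussions on the pole below the $\LL$ threshold:\\ a bound for arbitrary attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat cross section of $e^+e^-\to\LL$ above threshold has been ascribed to a virtual pole at $4.566\pm0.007$ GeV. That result came from a contact model, and later fits with other interactions disagree with it and with each other. We prove that the zero-range line-shape is extremal among all attractive local $S$-wave potentials that do not bind. For interactions of short enough range, a plateau between kinetic energies $E_1$ and $E_2$ then requires either a bound state or a virtual state within $\sqrt{E_1E_2}$ of threshold. This limit is optimal, and it depends neither on the shape of the potential nor on the strength of contact annihilation. We extend it to all orders in the Coulomb force and apply it to BESIII data, for ranges up to $1.4$ fm and a production vertex that does not fall with energy. Either the strong $\LL$ interaction binds, or it has a virtual pole within $12$ MeV of threshold for the central data values. With the published errors the $95\%$ limit is $25$ MeV, or $35$ MeV if annihilation of any strength is allowed. The argument does not decide between the two alternatives.
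\end{abstract}

Many of the ``$XYZ$'' states found after the $X(3872)$~\cite{Choi} lie close to a two-hadron threshold, and are candidates for hadronic molecules~\cite{RMP}. Their poles are usually obtained by fitting a chosen interaction to a line-shape and continuing the amplitude to complex energies. It is then hard to tell which features of a pole are required by the data and which come from the choice of interaction.

The $\LL$ system is a good example. Belle reported a peak near $4.63$ GeV in $e^+e^-\to\LL$~\cite{Belle}, often identified with the $X(4660)$~\cite{Dai}. BESIII found a cross section that is already large $1.6$ MeV above threshold and is constant within errors over the next $25$ MeV~\cite{BES18}. A later BESIII scan extended this plateau to $4.66$ GeV and did not see the peak~\cite{BES23}.

Cao, Qi, Wang and Zheng~\cite{Cao} combined a Breit-Wigner term with a contact final state interaction (FSI). They traced the plateau to a virtual pole at $M_V=4.566\pm0.007$ GeV, with a significance of $4.2\sigma$ within their model. Other parametrizations have since given other answers. A fit with a complex scattering length allows bound and virtual poles and leaves their position loosely determined~\cite{Dong}. Square wells with a tensor force give a bound state about $40$ MeV below threshold~\cite{SM23,SBM}. In chiral effective theory the enhancement is attributed to the contact terms~\cite{GYD}, and a recent coupled-channel fit attributes the flat shape to a broad $\psi(4660)$~\cite{WYW}. Each of these conclusions refers to one family of interactions with a few parameters.

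The Coulomb force does not produce the plateau by itself. With $m$ the $\Lambda_c$ mass and $k=\sqrt{s/4-m^2}$, it would multiply the phase space by
\begin{equation}\label{Som}
C(k)=\frac{\pi\alpha m/k}{1-e^{-\pi\alpha m/k}}\ ,
\end{equation}
and the cross section at the lowest BESIII energy would be one third of that at $4599.5$ MeV. Still, $C=1.5$ at that energy, so the force cannot be dropped when a pole is extracted. Nor does it reduce to an overall factor once the strong FSI is present~\cite{MS22}.

This work replaces the fit by an inequality. We show that, for a given position of the virtual pole, no attractive non-binding potential makes the amplitude fall faster than the zero-range formula of Watson and Migdal~\cite{Watson,Migdal} does. That formula is normally an approximation for poles much closer than the inverse range. Here it becomes a rigorous bound, and the pole need not be close. The nearest earlier idea we know of is the extrapolation theorem of F\"aldt and Wilkin~\cite{FW}, which ties scattering wave functions to the wave function at a pole, exactly at the pole and approximately at real momenta. Our tools are classical: Wronskian identities of the kind used in effective range theory~\cite{Bethe}, and Sonin's monotone function~\cite{Szego}. We have not found the representation~\eqref{rep} or the inequalities drawn from it in the literature.

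To begin with, we specify the class of interactions. As in Ref.~\cite{Cao}, only the $^3S_1$ wave is kept. The radial equation is
\begin{equation}\label{Sch}
u''+\big[k^2+U(r)+W(r)\big]u=0,\qquad W(r)=\frac{\alpha m}{\max(r,R)}\ .
\end{equation}
Here $-U/m$ is the strong potential, and $U\ge0$ is \emph{any} integrable function vanishing for $r>R$. The Coulomb term $W$ is exact outside $R$. The remaining electromagnetic interaction inside $R$ is counted as part of $U$. A contact force and contact annihilation are included through the boundary condition
\begin{equation}\label{bc}
u(0)=1,\qquad u'(0)=y-iw,\qquad y\in\mathbb{R},\quad w\ge0 .
\end{equation}
If there is no contact term we take $u(0)=0$, $u'(0)=1$, and write $y=\infty$. The case $U=0$ is the complex scattering length approximation.

Let $\Phi(r)$ be the outgoing solution of Eq.~\eqref{Sch} for $U=0$, with unit amplitude at infinity, so that $\im(\Phi^*\Phi')=k$. The Jost function is $f_w(k)=\Phi u'-\Phi'u$, evaluated at any $r\ge R$, and we write $f$ for $f_{w=0}$. For a point-like production vertex $P(k)$ the form factor is $P/f_w$~\cite{GW}, and hence
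\begin{equation}\label{xs}
\hat\sigma\equiv\frac{s^{3/2}\,\sigma}{1+2m^2/s}\ \propto\ \frac{k\,|P(k)|^2}{|f_w(k)|^2}\ .
\end{equation}
For two momenta $k_1<k_2$ we study the ratio
\begin{equation}\label{tdef}
t=\frac{k_1}{k_2}\,\frac{|f_w(k_2)|^2}{|f_w(k_1)|^2}\ .
\end{equation}
One has $t\ge\hat\sigma(k_1)/\hat\sigma(k_2)$ whenever $|P(k_2)|\ge|P(k_1)|$. This covers a constant vertex, and also the rising side of an $X(4660)$ propagator in the vertex.

By the \emph{strong problem} we mean Eqs.~\eqref{Sch} and \eqref{bc} with $W=0$ and $w=0$. Its Jost function is denoted by $f_s$. Bound and virtual states always refer to this problem, just as the Coulomb force and the light channels are absent from the main fit of Ref.~\cite{Cao}.\footnote{Such a convention is needed because a Coulomb tail adds hydrogen-like levels and removes virtual poles from the imaginary $k$ axis~\cite{MN}.}

Suppose from now on that the strong problem has no bound state. By Sturm's oscillation theorem its zero-energy solution $v_0$ is positive for all $r>0$. It is also concave, so it is nondecreasing. Let $v_q$ be the solution at $k^2=-q^2$, $q\ge0$, which is positive and increases with $q$ by Sturm comparison. Integrating the derivative of the Wronskian gives
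\begin{equation}\label{fs}
f_s(k)=u'(0)-iku(0)-\int_0^R U e^{ikr}u\,dr .
\end{equation}
Thus $f_s(-iq)$ starts from $f_s(0)=v_0'(R)\ge0$ and decreases strictly to $-\infty$. There is therefore exactly one virtual pole,
\begin{equation}
k=-i\gamma,\qquad \gamma\ge0,\qquad M_V=2\sqrt{m^2-\gamma^2}\ .
\end{equation}
The only exception is the free case $U=0$, $y=\infty$, to which we assign $\gamma=\infty$.

Put $n(r)=e^{-\gamma r}v_\gamma(r)$. This function obeys
\begin{equation}\label{neq}
n''+2\gamma n'+Un=0,\qquad n'(R)=0,
\end{equation}
where the last equation is the pole condition. Since $(e^{2\gamma r}n')'=-Ue^{2\gamma r}n\le0$, we have $n'\ge0$ on $[0,R]$. Hence
\begin{equation}
d\mu(r)=\big[n(0)\,\delta(r)+2n'(r)\big]dr
\end{equation}
is a \emph{positive} measure on $[0,R]$, with the delta function counted in full.

Now let $u$ solve Eq.~\eqref{Sch} with $w=0$ at real $k$, and put $K^2=k^2+\alpha m/R$. For every solution $h$ of $h''=-K^2h$ and every $r\le R$,
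\begin{equation}\label{id}
n\,(hu'-h'u)-n'hu\,\Big|_r=\int_0^r d\mu\,(\gamma h-h')\,u .
\end{equation}
Indeed, $(hu'-h'u)'=-Uhu$, so by Eq.~\eqref{neq} the left side has derivative $2n'(\gamma h-h')u$. At $r=0$ it equals $h(v_\gamma u'-v_\gamma'u)+nu(\gamma h-h')$, and the first term vanishes because $u$ and $v_\gamma$ satisfy the same boundary condition. Taking $h=\Phi$ and $r=R$ gives the exact representation
\begin{equation}\label{rep}
n(R)\,f(k)=\int_0^R d\mu(r)\,z(r)\,u(r),\qquad z\equiv\gamma\Phi-\Phi' .
\end{equation}
The function $z(r)$ is the Jost function of a contact interaction of strength $\gamma$ placed at distance $r$. An arbitrary potential thus acts as a superposition of contact interactions with the same pole. Setting $\alpha=0$ gives the corresponding formula for $f_s$.

We also need a comparison of two momenta $k_a<k_b$. Suppose that $u_a>0$ and $u_a'\ge0$ on $(0,R]$, and put $\varphi=u_b/u_a$ and $\Delta^2=k_b^2-k_a^2$. Then $(u_a^2\varphi')'=-\Delta^2u_a^2\varphi$, with $\varphi(0)=1$ and $\varphi'(0)=0$. It follows that
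\[
\big(\varphi'^2+\Delta^2\varphi^2\big)'=-4\,\frac{u_a'}{u_a}\,\varphi'^2\le0 .
\]
Hence $\varphi'^2\le\Delta^2(1-\varphi^2)$, which yields
\begin{equation}\label{sonin}
|u_b|\le u_a,\qquad\text{and}\qquad u_b\ge u_a\cos(\Delta\,r)\quad\text{for }\Delta\,r\le\pi .
\end{equation}

The first consequence involves no restriction on the range or on the momentum.

\medskip\noindent{\it Proposition 1. If the strong problem does not bind and $\gamma>0$, then for all real $k$}
\begin{equation}\label{P1}
1\le\frac{|f_s(k)|^2}{f_s(0)^2}\le1+\frac{k^2}{\gamma^2}\ .
\end{equation}
{\it The upper limit is attained by the contact interaction. For $|k|R\le\pi/2$ the ratio is also at least $(1+k^2/\gamma^2)\cos^2kR$.}

\medskip\noindent{\it Proof.} The free case is trivial. Otherwise Eq.~\eqref{sonin} with $k_a=0$ gives $|u|\le v_0$. Equation~\eqref{fs} then gives $\re f_s(k)\ge f_s(0)$, which is the lower limit. For $\alpha=0$, Eq.~\eqref{rep} reads
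\[
n(R)f_s(k)=(\gamma-ik)\int d\mu\,e^{ikr}u .
\]
The modulus of the integral is at most $\int d\mu\,v_0$, its value at $k=0$, and this is the upper limit. For $U=0$ one has $\gamma=y$ and $f_s=\gamma-ik$, so equality holds. Finally, for $|k|R\le\pi/2$,
\[
\re\int d\mu\,e^{ik(r-R)}u\ \ge\int d\mu\,v_0\cos k(R-r)\cos kr\ \ge\ \cos kR\int d\mu\,v_0 .\qquad\square
\]

Any observed value $\rho=|f_s(k_2)/f_s(k_1)|^2>1$ therefore forces $\gamma^2\le k_2^2/(\rho-1)$. Moreover, the threshold slope $\zeta=d\ln|f_s|^2/dk^2|_{k=0}$ brackets the pole from both sides:
\begin{equation}\label{slope}
\zeta\le\gamma^{-2}\le\zeta+R^2 .
\end{equation}

To proceed, we restore the Coulomb force and compare two nonzero momenta. Subscripts $1$ and $2$ refer to $k_1$ and $k_2$. We assume
\begin{equation}\label{cond}
K_1^2\le k_1k_2,\qquad \Big(\frac{K_1^2}{k_1}+\frac{K_2^2}{k_2}\Big)R\le\pi .
\end{equation}
These conditions involve only the kinematics and the range. They imply $K_1R\le K_1^2R/k_1<\pi/2$.

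\medskip\noindent{\it Proposition 2. Assume Eq.~\eqref{cond}. If the strong problem does not bind and $\gamma\ge K_1\tan K_1R$, then for $w=0$}
\begin{equation}\label{P2}
t\ \le\ b(\gamma)\equiv\frac{k_1}{k_2}\,\frac{\gamma^2+K_2^2}{\displaystyle\min_{0\le r\le R}|z_1(r)|^2}\ \le\ \bar b(\gamma)\equiv\frac{K_1^2}{k_1k_2}\,\frac{\gamma^2+K_2^2}{\gamma^2+K_1^2}\ .
\end{equation}

\medskip\noindent{\it Proof.} We first control the wave functions. In Eq.~\eqref{id} choose $h(r')=\cos K_1(r-r')$. This gives
\[
nu_1'-n'u_1\Big|_r=\int_0^r d\mu(r')\big[\gamma\cos K_1(r-r')-K_1\sin K_1(r-r')\big]u_1(r') .
\]
The bracket is nonnegative by hypothesis. So $u_1'\ge0$ as long as $u_1$ is positive, and $u_1$ can have no first zero in $(0,R]$. By Eq.~\eqref{sonin}, $|u_2|\le u_1$.

Next we control $z$. For real $\beta$ let $g=\re(e^{-i\beta}\Phi)$. Since $k^2+W$ is nonincreasing, $g^2+g'^2/(k^2+W)$ is nondecreasing, and it tends to $1$ at infinity. Thus $g^2+g'^2/K^2\le1$ on $[0,R]$ for every $\beta$. On this interval $z'=\gamma\Phi'+K^2\Phi$, so the Cauchy-Schwarz inequality gives
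\[
|z|^2\le\gamma^2+K^2,\qquad |z'|^2\le K^2(\gamma^2+K^2).
\]
Also $\im(z^*z')=k(\gamma^2+K^2)$, which is at most $|z||z'|$. With $\theta=\arg z$ we obtain
\begin{equation}\label{zb}
\frac{k^2}{K^2}(\gamma^2+K^2)\le|z|^2\le\gamma^2+K^2,\qquad k\le\theta'=\frac{k(\gamma^2+K^2)}{|z|^2}\le\frac{K^2}{k}\ .
\end{equation}
The lower limit on $|z_1|^2$ gives $b\le\bar b$.

Finally, the squared modulus of Eq.~\eqref{rep} is
\begin{equation}\label{dbl}
n(R)^2|f|^2=\iint d\mu(r)\,d\mu(r')\,u(r)u(r')\,|z(r)z(r')|\cos\vartheta,\qquad\vartheta=|\theta(r)-\theta(r')| .
\end{equation}
Equations~\eqref{cond} and \eqref{zb} imply $\vartheta_1\le\vartheta_2\le\pi-\vartheta_1$, so that $|\cos\vartheta_2|\le\cos\vartheta_1$. At every point $(r,r')$ the integrand at $k_2$ is therefore at most $(k_2/k_1)\,b(\gamma)$ times the integrand at $k_1$. This proves $t\le b$. In the free case $f=\Phi(0)$ and $|\Phi_2(0)|\le1$, so the same bound holds with $b(\infty)=\lim_{\gamma\to\infty}b(\gamma)$.\hfill$\square$

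\medskip
Annihilation can be added without knowing its strength. Define
\begin{equation}
L=\frac{\Phi_1'(0)}{\Phi_1(0)},\qquad \xi(\gamma)=\frac{\im L}{|\gamma-L|}\ ,
\end{equation}
and note that $\im L=k_1/|\Phi_1(0)|^2>0$.

\medskip\noindent{\it Proposition 3. In addition to the hypotheses of Proposition 2, let $\gamma\ge\re L$ and let $b$ be nonincreasing on $[\gamma,\infty)$. Then for every $w\ge0$}
\begin{equation}\label{P3}
t\ \le\ b_{\rm ann}(\gamma)\equiv\max\Big\{b,\ \frac{b+\xi}{1+\xi}\Big\}\ .
\end{equation}

\medskip\noindent{\it Proof.} We may take $y$ finite. Let the subscript $D$ denote the problem with the same $U$ and with $y=\infty$. It does not bind either, since the condition $u(0)=0$ can only raise the spectrum. At $k^2=-\gamma^2$ the Wronskian $v_\gamma v_{D,\gamma}'-v_\gamma'v_{D,\gamma}=1$ shows that $v_{D,\gamma}'(R)>\gamma v_{D,\gamma}(R)$. Its strong Jost function is thus still positive at $k=-i\gamma$, and $\gamma_D>\gamma$. Proposition 2 therefore applies to both $f$ and $f_D$, with the common constant $b(\gamma)$.

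By linearity $f_w=f-iwf_D$. The Wronskian $uu_D'-u'u_D=1$ gives $\im(f^*f_D)=k$. Hence
\begin{equation}\label{abs}
\frac{|f_w|^2}{k}=T+2w,\qquad T\equiv\frac{|f|^2+w^2|f_D|^2}{k}\ ,\qquad T_2\le b\,T_1 ,
\end{equation}
and $t\le(bT_1+2w)/(T_1+2w)$. For $b\ge1$ this is at most $b$. For $b<1$ it decreases with $T_1$. Let $\chi\in(0,\pi)$ be the phase of $f_D/f$ at $k_1$. Then $T_1\ge2w|ff_D|/k_1=2w/\sin\chi$, so $t\le(b+\sin\chi)/(1+\sin\chi)$.

It remains to show that $\sin\chi\le\xi$. Choose the phase of $\Phi_1$ so that $\Phi_1(0)>0$. Then $\arg z_1(0)=-\chi_0$, where $0<\chi_0\le\pi/2$ and $\sin\chi_0=\xi$. By Eqs.~\eqref{rep} and \eqref{zb}, $f$ is a positive combination of numbers with phases in $[-\chi_0,\pi/2-\chi_0]$, so $\arg f$ lies in this interval. The same argument with $\gamma_D$ gives $\re f_D\ge0$. Furthermore,
\[
f_D=\Phi_1(0)-\int_0^RU\Phi_1u_D\,dr,\qquad \im\Phi_1(r)=\im\Phi_1'(0)\,\frac{\sin K_1r}{K_1}\ge0 ,
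\]
and $u_D\ge0$, so $\arg f_D\in[-\pi/2,0]$. The difference $\arg f_D-\arg f$ thus lies in $[\chi_0-\pi,\chi_0]$. Its sine is positive, and therefore $\chi\le\chi_0$.\hfill$\square$

\medskip
Equation~\eqref{abs} explains why a plateau is special. Apart from the term in $T$, annihilation adds only a constant to $1/\hat\sigma$. Accordingly $b_{\rm ann}<1$ whenever $b<1$, and $t\ge1$ requires $b\ge1$ for any $w$. For $\alpha=0$ we have $L=ik_1$ and $b=\bar b$, and $b\ge1$ is equivalent to $\gamma^2\le k_1k_2$. With $E_i=k_i^2/m$ this gives the following statement.

\medskip\noindent{\it Corollary. Let $\alpha=0$, $k_1R\le\pi/4$ and $(k_1+k_2)R\le\pi$. If $t\ge1$, then for any $U$, $y$ and $w$ the strong problem has either a bound state or a virtual state with}
\begin{equation}\label{plateau}
\frac{\gamma^2}{m}\le\sqrt{E_1E_2}\ .
\end{equation}

\noindent The condition $k_1R\le\pi/4$ ensures that every $\gamma>\sqrt{k_1k_2}$ satisfies the hypothesis of Proposition 2. The limit cannot be lowered, because $U=0$, $w=0$, $y=\sqrt{k_1k_2}$ gives $t=1$. For the ends of the first BESIII plateau, $E_1=1.58$ MeV and $E_2=26.7$ MeV, it equals $6.5$ MeV. This is essentially the distance fitted in Ref.~\cite{Cao}. For $t=1$ and without the Coulomb force, that pole sits at about the largest distance any non-binding attraction allows.

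We now apply the full bounds to the data. No fit is made, and all numbers follow by hand from the formulas given. BESIII measured $\sigma=236\pm11\pm46$ pb at $4574.5$ MeV and $237\pm3\pm15$ pb at $4599.5$ MeV~\cite{BES18}. We take the reconstruction and branching fraction errors to be common to the two points, so that they cancel in the ratio.\footnote{These points were re-evaluated in Ref.~\cite{BES23} with updated inputs. We use the original values, for which the error budget is tabulated in Ref.~\cite{BES18}. A common change of normalization does not affect the ratio.} The statistical, radiative-correction and luminosity errors are $4.7\%$, $18.6\%$ and $1.0\%$ at the first point, and $1.3\%$, $2.6\%$ and $1.0\%$ at the second. Adding them in quadrature gives
\begin{equation}\label{data}
\hat\sigma(k_1)/\hat\sigma(k_2)=0.976\pm0.190 .
\end{equation}

We use $m=2286.46$ MeV and $1/R=140$ MeV, which includes every potential of range up to $1.41$ fm. Then
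\[
k_1=60.11\ {\rm MeV},\quad k_2=246.88\ {\rm MeV},\quad K_1^2=5949\ {\rm MeV}^2,\quad K_2^2=63287\ {\rm MeV}^2 .
\]
Both conditions in Eq.~\eqref{cond} hold, the left side of the second being $2.54$, and $K_1\tan K_1R=47.4$ MeV.

Outside $R$, $\Phi_1$ is the Coulomb function $G_0+iF_0$ with $\eta=-\alpha m/2k_1=-0.1388$. Put $x=r/R$, $c=\alpha mR=0.11918$ and $\epsilon=(k_1R)^2=0.18435$. The standard series~\cite{AS} takes the form
\begin{equation}
\begin{split}
&\sqrt{C}\,\Phi_1=\sum_j d_jx^j+(Z-c\ln x)\sum_j a_jx^j,\qquad a_0=d_1=0,\quad a_1=d_0=1,\\
&j(j-1)a_j=-ca_{j-1}-\epsilon a_{j-2},\qquad j(j-1)d_j=c(2j-1)a_j-cd_{j-1}-\epsilon d_{j-2},\\
&Z=c\big[1-2\gamma_E-\ln2k_1R-\re\psi(1+i\eta)\big]+iCk_1R=0.0658+0.6434\,i ,
\end{split}
\end{equation}
where $\gamma_E$ is Euler's constant and $\psi$ is the digamma function. Terms up to $j=7$ give $\sum a_j=0.91233$, $\sum ja_j=0.79830$, $\sum d_j=0.89796$ and $\sum jd_j=-0.20164$. The logarithmic derivative at $R$ is then $L_R=(6.05+71.36\,i)$ MeV, and
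\begin{equation}
L=\frac{L_R+K_1\tan K_1R}{1-(L_R/K_1)\tan K_1R}=(8.38+79.97\,i)\ {\rm MeV}.
\end{equation}

To locate the minimum in Eq.~\eqref{P2}, write $\ell=\Phi_1'/\Phi_1$, so that
\[
\frac{d|z_1|^2}{dr}=2|\Phi_1|^2\big[(\gamma^2-K_1^2)\re\ell+\gamma(K_1^2-|\ell|^2)\big].
\]
For $\gamma\ge120$ MeV this is positive at both $r=0$ and $r=R$. It is a pure sinusoid in $2K_1r$, and $2K_1R<\pi$, so it is positive in between. The minimum is thus at $r=0$, and in MeV units
\begin{equation}\label{bnum}
b(\gamma)=\frac{\im L}{k_2}\,\frac{\gamma^2+K_2^2}{|\gamma-L|^2}=0.3239\,\frac{\gamma^2+63287}{(\gamma-8.38)^2+6396}\qquad(\gamma\ge120).
\end{equation}
Both $b$ and $b_{\rm ann}$ decrease in this range. Their values are listed in Table~\ref{tab}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$\gamma$ (MeV) & $2m-M_V$ (MeV) & $b$ & $b_{\rm ann}$\\
\hline
120 & 6.3 & 1.335 & 1.335\\
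160 & 11.2 & 0.980 & 0.986\\
200 & 17.5 & 0.776 & 0.838\\
240 & 25.3 & 0.652 & 0.738\\
280 & 34.4 & 0.572 & 0.667\\
400 & 70.5 & 0.453 & 0.544\\
$\infty$ & -- & 0.324 & 0.324\\
\hline
\end{tabular}
\caption{\label{tab} Upper limits on $t$ for $\sqrt s=4574.5$ and $4599.5$ MeV, without annihilation ($b$) and with contact annihilation of any strength ($b_{\rm ann}$). They hold for every non-binding attraction of range up to $1.41$ fm whose virtual pole is at $M_V$ or lower. The measured ratio is $0.976\pm0.190$.}
\end{center}
\end{table}

The central value in Eq.~\eqref{data} requires $\gamma<163$ MeV, with or without annihilation. The one-sided Gaussian $95\%$ limit, $t>0.66$, requires $\gamma\lesssim236$ MeV for $w=0$ and $\gamma\lesssim283$ MeV for arbitrary $w$. Hence \emph{either the strong $\LL$ interaction has a bound state, or it has a virtual state with}
\begin{equation}\label{main}
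2m-M_V\lesssim
\begin{cases}
12\ {\rm MeV}, & \text{central value, any } w,\\
25\ {\rm MeV}, & 95\%\ \text{confidence},\ w=0,\\
35\ {\rm MeV}, & 95\%\ \text{confidence, any } w.
\end{cases}
\end{equation}
The elastic bound is nearly optimal even with the Coulomb force. By Eq.~\eqref{zb}, the contact interaction gives $t\ge(k_2^2/K_2^2)\,b=0.96\,b$. This also shows the size of the Coulomb effect: a contact interaction reproducing Eq.~\eqref{data} has its pole $7$ MeV below threshold for $\alpha=0$, and $11$ MeV below for the physical $\alpha$.

Furthermore, we examine how stable Eq.~\eqref{main} is. First, the production may have a finite size. For $w=0$, a nonnegative source $S(r)$ confined to $r\le r_s\le R$ gives $P\propto\int Su\,dr$. By Eq.~\eqref{sonin}, $P(k_2)/P(k_1)\ge\cos(\Delta\,r_s)$ with $\Delta=239$ MeV, as long as this cosine is positive. For $r_s=0.3$ fm the measured ratio has to be multiplied by $0.873$, and the two elastic limits move from $12$ and $25$ MeV to $15$ and $34$ MeV.

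Second, the lowest energy is uncertain by $0.72$ MeV. This causes most of the radiative-correction error, and it also changes $k_1$. Raising the energy by this amount gives $L=(6.2+90.6\,i)$ MeV. If the resulting change of the bounds is added linearly to the corresponding $18\%$ error, the two $95\%$ limits become about $33$ and $52$ MeV.

Third, the lowest point can be discarded altogether. The point at $4580.0$ MeV, $\sigma=207\pm17\pm13$ pb, has $k_1=127.3$ MeV and gives the ratio $0.860\pm0.076$. Equation~\eqref{cond} still holds, and Proposition 2 applies for $\gamma\ge200$ MeV with $\bar b=0.590\,(\gamma^2+63287)/(\gamma^2+18537)$. The elastic limits are then $35$ MeV for the central value and $72$ MeV at $95\%$ confidence.

The scope of these results should be stated plainly. The propositions are exact, but Eq.~\eqref{main} relies on the stated class of interactions, on the behavior of the production vertex, and on the published Born cross sections. Its $95\%$ limits are wider than the error bar of Ref.~\cite{Cao}, since they allow every shape of the attraction. Tensor forces~\cite{MS22,SM23}, annihilation of finite range, and bare charmonia inside the rescattering kernel~\cite{Cao,WYW} are not covered, so nothing is concluded here about the nature of the $X(4660)$. A strictly finite range is an idealization shared with the contact and square-well models. A two-pion exchange tail would place a cut at $\gamma\ge m_\pi$, and a pole deeper than that would then be only an effective description. Finally, the bound-state alternative cannot be removed from the Corollary, because for $U=0$ and $\alpha=0$ the line-shape is unchanged under $y\to-y$. The bound state of Refs.~\cite{SM23,SBM} is accordingly not in conflict with our result.

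In summary, the Jost function of any attractive non-binding potential is a superposition of contact Jost functions with the same virtual pole, and this makes the zero-range line-shape extremal. The link between the BESIII plateau and a $\LL$ molecular pole, found in Ref.~\cite{Cao} by fitting one model, therefore holds for all attractive local potentials of range up to $1.4$ fm, with the Coulomb force and arbitrary contact annihilation included. The system is either bound or has a virtual state within the limits of Eq.~\eqref{main}. These limits are dominated by one energy point. A $5\%$ measurement of the same ratio, at the same central value, would bring both $95\%$ limits down to about $15$ MeV without any further assumption on the potential.

\end{document}
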